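\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FT}{\mathsf{ft}}
\newcommand{\HL}{\mathcal{H}_{\text{Lie}}}
\newcommand{\GC}{\mathsf{GC}_2}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Q}{\mathbb{Q}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Commutative graph classes detected by genus one Lie graph homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
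We show that Lie graph homology of genus one, with its higher operations, detects all but an exponentially small proportion of $H^0(\GC)\cong\mathfrak{grt}_1$. We also show that the only wheels it detects are those with three and five spokes, which corrects a theorem of Ward.
\end{abstract}
\maketitle

\section{Introduction.}

Willwacher \cite{WTw} identified the degree zero cohomology of the commutative graph complex $\GC$ with the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$. This Lie algebra is now known to be free on classes $\sigma_3,\sigma_5,\sigma_7,\dots$ \cite{Brown,OpenAI,WDD}. The class $\sigma_{2j+1}$ pairs non-trivially with the wheel graph $\omega_{2j+1}$.

Ward \cite{WardWheels} proposed to reach these classes through Koszul duality, starting from the genus one Lie graph homology computed by Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV}. His main theorem asserts that one class in each odd genus, dual to the wheel, can be detected in this way.

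Here we ask how much of $H^\ast(\GC)$ the method detects. We find that it detects asymptotically all of $H^0(\GC)$, but exactly two of the wheels.

\subsection{Detection: non-technical version.}

Lie graph homology is a modular operad with higher operations, and its Feynman transform is acyclic in positive genus \cite{WardMP}. That Feynman transform contains $\GC$. Hence every cocycle of $\GC$ is the coboundary of a sum of graphs whose vertices carry Lie graph cohomology classes.

Such a statement is most useful when the vertex labels can be taken of small genus, where they are known. In genus one they form part of an exterior algebra, and the higher operations contract polygons. We call a class \emph{detected} if labels of genus at most one suffice.

Two opposite phenomena occur. Insertion of graphs produces new detected classes from old ones, in such numbers that very few classes remain. On the other hand, a class is undetected as soon as it pairs non-trivially with a cycle that can be completed to a cycle of labeled graphs. Every wheel with at least seven spokes has such a completion.

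\subsection{Detection: technical version.}

We use the notation of \cite{WardWheels}. Thus $\HL$ is Lie graph homology in genus $\leq 1$ with its polygon operations, and $\FT$ is the Feynman transform. A bar denotes the quotient by graphs with a loop at a trivalent vertex of genus $0$. There are inclusions
\[
\GC\hookrightarrow\bar{\FT}(\Com)\hookrightarrow\bar{\FT}(\HL),
\]
and the first has a retraction $\pi$ which discards graphs with loops. A class in $H^\ast(\GC)$ is \emph{detected} if it is represented by $\pi\circ d(\bar\eta)$ for some $\eta\in\FT(\HL)$ with $d(\bar\eta)\in\bar{\FT}(\Com)$. Let $\sD$ be the space of detected classes, and let $\ff_g$ be the genus $g$ part of $\ff:=H^0(\GC)$.

\begin{theorem}\label{thmA}
The space $\sD$ is a graded Lie subalgebra of $H^\ast(\GC)$. It contains $\sigma_3$, $\sigma_5$, and $[\sigma_3,\gamma]$ for every class $\gamma$ of any degree. Moreover there is a constant $\lambda<1$ such that
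\[
\frac{\dim(\sD\cap\ff_g)}{\dim\ff_g}=1-O(\lambda^g)\qquad\text{as } g\to\infty .
\]
\end{theorem}

In particular the number of independent detected classes of degree zero and genus $g$ is asymptotic to $(1.3247\ldots)^g/g$, for $g$ of either parity. The natural strengthening of Theorem \ref{thmA} would be that every class is detected. This is false, and it fails on the wheels.

\begin{theorem}\label{thmB}
Let $j\geq1$. There is an element $\eta\in\FT(\HL)(2j+1,0)$ with $d(\bar\eta)\in\bar{\FT}(\Com)$ and $\langle\omega_{2j+1},\pi\circ d(\bar\eta)\rangle\neq0$ if and only if $j\leq2$.
\end{theorem}

\begin{corollary}\label{corC}
In degree zero and genus at most $11$, a basis for the detected classes is given by $\sigma_3$, $\sigma_5$, $[\sigma_3,\sigma_5]$, $[\sigma_3,\sigma_7]$ and $[\sigma_3,[\sigma_3,\sigma_5]]$.
\end{corollary}

Theorem \ref{thmB} contradicts \cite[Theorem 1.1]{WardWheels}, which asserts that such an $\eta$ exists for all $j$. Remark \ref{error} locates the error by a one-line computation. For $j=2$ the element constructed there needs two further terms, which we supply. For $j\geq3$ no modification can work. The non-triviality of the wheel classes is not in question, since it follows from \cite[Proposition 9.1]{WTw}.

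The framework and the idea of detection are Ward's. The closest other work is his sequel \cite{WardGRT}, which relates genus two to depth two in $\mathfrak{grt}_1$ and from which we adapt Lemma \ref{reduce}. Our notation with two kinds of hairs is similar to that of Payne and Willwacher \cite{PW}. The chain in Lemma \ref{polygon} was suggested by the divergence cocycle of \cite{AT}. The complex $\sP^\circ$ of Section \ref{brackets} is modeled on arity one of Kontsevich's operad of graphs, as used in \cite{WTw}. The Deligne--Drinfeld theorem enters only in the dimension count and in Corollary \ref{corC}.

We do not determine $\sD$ completely. In degree zero the first undecided class is $[\sigma_5,\sigma_7]$. Nor do we determine the least genus of Lie graph homology which detects $\omega_{2j+1}$ when $j\geq3$.

Section \ref{background} sets up a small model for $\FT(\HL)$. Section \ref{wheel} analyzes the boundary of a wheel in this model, and Section \ref{brackets} studies brackets. The results above are deduced in Section \ref{proofs}.

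\subsection{Conventions}
The ground field is $\Q$. We grade $\GC$ cohomologically, so that a graph of genus $g$ with $E$ edges has degree $E-2g$, and we work with one genus at a time. Edges are odd. Statement numbers in \cite{WardWheels} refer to the arXiv version.

\section{Background.}\label{background}

\subsection{Lie graph homology in genus one}
Let $X$ be a non-empty finite set. In the exterior algebra on symbols $\theta_f$, $f\in X$, put $\theta_T=\sum_{f\in T}\theta_f$ for $T\subset X$. Lie graph homology of genus one with flags $X$ is the homology of the group $\Gamma_{1,X}\cong(\mathbb{Z}^X/\mathbb{Z})\rtimes\mathbb{Z}/2$ \cite{CHKV}. Thus
\[
H_s(\Gamma_{1,X})=\Lambda^s(\Q^X/\Q\theta_X)\quad\text{for $s$ even,}
\]
and it vanishes for $s$ odd. Left multiplication $\rho$ by $\theta_X$ is an acyclic differential on $\Lambda(\Q^X)$. It therefore identifies $H_s(\Gamma_{1,X})$ with the kernel of $\rho$ in $\Lambda^{s+1}(\Q^X)$. We use this identification in Sections \ref{background} and \ref{wheel}.

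Call a vertex \emph{black} if it has genus $0$ and \emph{red} if it has genus $1$. The non-zero operations of $\HL$ are as follows \cite[Lemma 3.3]{WardWheels}.
\begin{enumerate}
\item An edge joining two black vertices contracts to a black vertex.
\item An edge joining a red and a black vertex contracts to a red vertex. If $f$ is its red flag and $T$ is the set of other flags at the black vertex, the label undergoes the substitution $\theta_f\mapsto\theta_T$.
\item A loop at a black vertex contracts to a red vertex with label of degree $0$.
\item A polygon of black vertices of odd length $\ell\geq3$ contracts to a red vertex. If $T_1,\dots,T_\ell$ are the sets of remaining flags at its vertices, the label is $\theta_{T_1}\cdots\theta_{T_\ell}$.
\end{enumerate}
Rule (4) fixes a generator of each $H_{\ell-1}(\Gamma_{1,\ell})$, and other choices give isomorphic complexes. The co-Feynman transform $\mathsf{B}(\HL)$ is spanned by connected stable graphs with red vertices labeled and edges ordered up to sign, modulo isomorphism. Its differential $\partial$ is the sum of the contractions above. Its linear dual is $\FT(\HL)$.

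\subsection{A smaller complex}
Let $\sC\subset\mathsf{B}(\HL)$ be spanned by the graphs with no legs, no loop at a black vertex, and all red labels of positive degree. A graph with parallel edges between two black vertices is zero, so $\sC$ is a subcomplex. On it, $\partial$ is the sum of the edge contractions $\partial_1$ of types (1) and (2) and the polygon contractions.

Let $\sR\subset\sC$ be the subcomplex of graphs with at least one red vertex, and put $\sP=\sC^\ast$. Then $\GC$ is the subcomplex of $\sP$ consisting of functionals which vanish on $\sR$.

\begin{lemma}\label{reduce}
A class in $H^\ast(\GC)$ is detected if and only if its image in $H^\ast(\sP)$ is zero.
\end{lemma}
\begin{proof}
Restriction to $\sC$ is a chain map $\bar{\FT}(\HL)\to\sP$ which agrees with $\pi$ on $\bar{\FT}(\Com)$. So detected classes vanish in $H^\ast(\sP)$.

For the converse, call a red vertex with label of degree $0$ an \emph{egg}, following \cite{WardGRT}. The graphs with no legs and no loop at an egg span a subcomplex $\sP'\subset\FT(\HL)$ containing $\GC$. The kernel of the surjection $\sP'\to\sP$ is spanned by graphs having an egg or a black vertex with a loop. Filter this kernel by the number of vertices. The associated graded differential replaces an egg by a black vertex with one loop, and a black vertex with two loops gives zero. The associated graded is thus a sum of coinvariants of positive tensor powers of an acyclic two-term complex. So $\sP'\to\sP$ is a quasi-isomorphism, and a cocycle of $\GC$ which is exact in $\sP$ is exact in $\FT(\HL)$.
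\end{proof}

\subsection{Graphs as words}\label{words}
To compute in $\sR$ we temporarily drop the conditions on the labels. For $k=1,2$ consider graphs with $k$ numbered red vertices, equipped with a word in anticommuting letters. The word contains each edge once, and any number of the symbols $\theta_f$ for flags $f$ at red vertices. Black vertices are at least trivalent and have no loops. Let $\mathcal{A}_k$ be the span of these, modulo isomorphism. Gluing along the red vertices and concatenating words makes $\mathcal{A}_k$ a graded commutative algebra.

The operator $\partial_1$ sums over the edges having a black end. It moves the edge to the front of the word, deletes it, and contracts it by rule (1) or (2). The operator $\rho_i$ multiplies on the left by the sum of the $\theta_f$ at the $i$-th red vertex. These operators are anticommuting odd derivations. We write $\rho=\rho_1$ when $k=1$.

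Suppose an element of $\mathcal{A}_k$ is supported on connected graphs, is killed by each $\rho_i$, and has an odd number $\geq3$ of symbols at each red vertex. Then it defines an element of $\sR$, compatibly with $\partial_1$. Every element of $\sR$ with $k$ red vertices arises in this way. If there is no cycle of black vertices then $\partial=\partial_1$.

An edge from a black to a red vertex is a \emph{hair}. We write $x$ for a hair without a symbol, and $y=e\,\theta_f$ for a hair $e$ followed by the symbol of its red flag. We write $r$ for an edge between black vertices. Repeated letters denote distinct edges. At a red vertex, $\varepsilon$ is a loop without symbols and $b=e\,\theta_f$ is a loop with one symbol. So $x,r,\varepsilon$ are odd and $y,b$ are even. Two automorphisms give a rule which we use constantly:
\begin{equation}\label{zero}
\text{a graph with two parallel $x$-hairs, or with a loop carrying two symbols, is zero.}
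\end{equation}
In particular $\rho\varepsilon=-2b$ and $\rho b=0$.

\section{The boundary of a wheel.}\label{wheel}

\subsection{Trees}
We need three families of elements of $\mathcal{A}_1$.
\begin{itemize}
\item $C_p=y\cdots y$ is one black vertex with $p\geq3$ hairs.
\item $C_{p,q}=r\,(y\cdots y)(y\cdots y)$ is two adjacent black vertices with $p\geq 2$ and $q\geq2$ hairs.
\item $K_m=y\,x\,r\,x\cdots r\,x\,y$ is a path of $m\geq1$ black vertices, with an $x$-hair at each vertex and a $y$-hair at each end. The word is read along the path.
\end{itemize}
The first two families are killed by $\rho$, and $\rho K_1=-C_3$.

\begin{lemma}\label{trees}
We have
\begin{equation}\label{rec}
\partial_1C_{p,q}=C_{p+q}-p\,b^{p-1}C_{q+1}-q\,b^{q-1}C_{p+1}.
\end{equation}
Moreover $\partial_1K_1=-b^2$, $K_m=0$ for even $m$, and $\partial_1K_m=0$ for odd $m\geq3$.
\end{lemma}
\begin{proof}
Contracting $r$ in $C_{p,q}$ gives $C_{p+q}$. Contracting one of the first $p$ hairs has sign $-1$ and turns the other $p-1$ into loops $b$. By \eqref{zero} the symbol of the contracted hair must pass to $r$, which becomes a $y$-hair. The other $q$ hairs are similar, so \eqref{rec} holds. In $K_1$, contracting $x$ gives $b^2$ and contracting either $y$ gives $-b^2$.

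Reversing the path in $K_m$ reverses $2m-1$ odd letters, so has sign $(-1)^{m-1}$. Now let $m\geq3$ be odd. Contracting an edge $r$ or a hair $x$ creates two parallel $x$-hairs. So does contracting a hair $y$, unless its symbol passes to the adjacent edge $r$. That term is $\pm\varepsilon K_{m-1}=0$.
\end{proof}

\begin{lemma}\label{boundary}
Let $N\geq3$ be odd. Then $\partial\omega_N$ is the sum of $\pm C_N$ and, for each odd $m$ with $1\leq m\leq N-2$, of $N$ terms of the form $\pm\rho(K_m\,b^{N-2-m})$.
\end{lemma}
\begin{proof}
Every edge of a wheel lies in a triangle, so $\partial_1\omega_N=0$. Contracting the rim gives $\pm C_N$. Every other cycle passes through the hub, and there are $N$ of these of each length $\ell$ with $3\leq \ell\leq N$. Such a cycle misses a path of $m=N+1-\ell$ rim vertices and has $\ell-3$ chords. Each of its vertices other than the hub has one remaining flag. So for odd $\ell$, rule (4) gives $\rho$ applied to the product of the symbols of these $\ell-1$ flags. Two of these flags lie at the ends of the path, and the rest lie on the chords.
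\end{proof}

\subsection{Three and five spokes}

\begin{proposition}\label{small}
For $N=3,5$ there is $\eta_N\in\sP$ with $d\eta_N\in\GC$ and $\langle\omega_N,d\eta_N\rangle\neq0$.
\end{proposition}
\begin{proof}
Consider the summand of $\sC$ in genus $N$ with one red vertex, one black vertex and $N$ symbols. Its graphs have $N$ edges, each carrying at most one symbol. So it has basis $C_pb^{N-p}$ for $3\leq p\leq N$. Let $\eta_N$ vanish on all other summands, and put
\[
\eta_N(C_pb^{N-p})=c_p,\qquad (c_3,c_4,c_5)=(1,4,11).
\]

We check that $\eta_N$ vanishes on $\partial\sR$. Only graphs with one red vertex, two black vertices and $N$ symbols can contribute, and these have $N+1$ edges. If the black vertices are adjacent, the element is a multiple of $C_{p,q}b^{N-p-q}$. By \eqref{rec} the conditions to check are $c_4=4c_3$ and $c_5=2c_4+3c_3$, which hold. If they are not adjacent, there are at least six edges. Then $N=5$ and the element is a multiple of $C_3K_1$. Since $\rho(C_3K_1)=-C_3^2\neq0$, this case does not occur in $\sR$. Hence $d\eta_N\in\GC$.

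By Lemma \ref{boundary}, $\eta_5(\partial\omega_5)$ is the sum of $\pm11$ and five terms $\pm1$, so it is not zero. The four triangles of $\omega_3$ are permuted transitively by automorphisms, all of which are even on edges. So $\eta_3(\partial\omega_3)=\pm4$.
\end{proof}

\begin{remark}\label{error}
The element $\beta_{2j+1}$ of \cite{WardWheels} is a non-zero multiple of $C_3b^{2j-2}$, and the cochain proposed there is its characteristic functional. Proposition 4.7 of that paper states that $\beta_{2j+1}$ occurs in no $\partial_1$-boundary of graphs without simple loops. But for $j\geq2$, Equation \eqref{rec} gives
\[
\partial_1(C_{2,2}\,b^{2j-3})=C_4\,b^{2j-3}-4\,C_3\,b^{2j-2}.
\]
The proof in \cite{WardWheels} excludes this graph because the contracted label does not have the symmetries of $\beta_{2j+1}$. To contribute to the coinvariants, however, the label need only have a non-zero component with those symmetries.
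\end{remark}

\subsection{Seven or more spokes}
We will show that $\partial\omega_N\in\partial\sR$ for odd $N\geq7$. All terms but one are handled by trees.

\begin{lemma}\label{easy}
For odd $N\geq7$, the chain $\partial\omega_N$ is congruent modulo $\partial\sR$ to a multiple of $\rho K_{N-2}$.
\end{lemma}
\begin{proof}
Let $c_p$ now denote the class of $C_pb^{N-p}$ modulo $\partial\sR$. By \eqref{rec},
\[
c_{p+q}=p\,c_{q+1}+q\,c_{p+1}\qquad(p,q\geq2,\ p+q\leq N).
\]
The cases $(2,2)$, $(2,3)$, $(2,4)$ give $c_4=4c_3$, $c_5=11c_3$, $c_6=26c_3$. The case $(3,3)$ gives $c_6=24c_3$. Hence $c_3=0$, and the cases $(2,q)$ show that every $c_p$ vanishes. This disposes of $C_N$ and of the terms with $m=1$ in Lemma \ref{boundary}. For odd $m$ with $3\leq m\leq N-4$, Lemma \ref{trees} gives
\[
\rho(K_m\,b^{N-2-m})=\pm\,\partial\rho(K_mK_1\,b^{N-4-m}).\qedhere
\]
\end{proof}

The remaining term will be exchanged for a graph with two red vertices. In $\mathcal{A}_2$, a subscript on a hair or loop records its red vertex. Let $a$ and $a'$ be an edge between the red vertices, followed by the symbol of its flag at vertex $2$ and at vertex $1$ respectively. Put $w=\rho_1a=-\rho_2a'$. This is an edge with two symbols. It is odd, so $w^2=0$. Let $S=y_1y_1y_2$ be a trivalent black vertex with the indicated hairs.

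\begin{lemma}\label{polygon}
For odd $m\geq5$, the chain $\rho K_m$ is congruent modulo $\partial\sR$ to a multiple of $wSa^{m-2}$.
\end{lemma}
\begin{proof}
Let $A_i=r\,x\,r\cdots x\,r$ be an arc of $i+1$ edges with an $x$-hair at each of its $i$ interior vertices. It is odd, and reversing it has sign $(-1)^i$. Define
\[
P_{ij}(u,v)=u\,A_i\,v\,A_j,\qquad Q(u)=u\,A_{m-1}.
\]
These are polygons, read cyclically, in which $u$ and $v$ describe what is attached at the vertices where arcs meet. For example, $u=xy$ means two hairs, and $u=rxy$ means an edge to a further black vertex with two hairs. Reflection and rotation give
\begin{equation}\label{sym}
P_{ij}(u,y)=-(-1)^{i+j}P_{ji}(u,y),\qquad P_{ij}(y,y)=-P_{ji}(y,y).
\end{equation}
In particular $P_{ij}(y,y)=0$ when $i+j$ is odd. Set
\[
Z=\sum_{i+j=m-1}i\,P_{ij}(y,y)\;-\;2\sum_{i+j=m-2}P_{ij}(rxy,y)\;+\;(m-1)\,Q(ryy).
\]

\emph{Contracting the edges $r$.} By \eqref{zero}, only the first and last edges of an arc contribute. Put $F_{ij}=P_{ij}(xy,y)$ for $i+j=m-2$, so that $F_{ij}=F_{ji}$. In $P_{ij}(y,y)$, the first arc contributes $2F_{i-1,j}$ if $i>0$ and $Q(yy)$ if $i=0$. The second arc contributes $-2F_{i,j-1}$ if $j>0$ and $-Q(yy)$ if $j=0$. So the first sum in $Z$ contributes
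\[
2\sum F_{ij}-(m-1)\,Q(yy).
\]
The edge in $rxy$ contributes $F_{ij}$ and the edge in $ryy$ contributes $Q(yy)$. With their coefficients in $Z$, these cancel the displayed expression.

It remains to treat the arcs in the last two terms of $Z$. For $u=rxy$, the first arc of $P_{ij}(u,y)$ contributes $P_{i-1,j}(xu,y)+P_{i-1,j}(u,xy)$, and the second contributes $-P_{i,j-1}(xu,y)-P_{i,j-1}(u,xy)$. When $i=0$ or $j=0$, the short arc contributes $uyA_{m-2}$ or $-uyA_{m-2}$ instead. These terms sum to zero over $i+j=m-2$. Finally, the two ends of the arc in $Q(ryy)$ contribute opposite terms. So the total contribution of the edges $r$ is zero.

\emph{Contracting hairs.} A hair of $rxy$ or $ryy$ contributes multiples of $b\,Q(y)$ and of $\varepsilon P_{ij}(y,y)$ with $i+j=m-2$. The latter vanish by \eqref{sym}.

Contracting a hair on the polygon opens it into a path, whose two end edges become hairs. An end which does not receive a symbol is an $x$-hair, and the term vanishes if its vertex already has one. So the only contributions come from a $y$-hair at an end of an arc $A_0$, or from the $x$-hair of an arc $A_1$. Reordering the words gives
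\begin{align*}
P_{0,m-1}(y,y)&\mapsto 2K_m, & P_{1,m-2}(y,y)&\mapsto -K_m,\\
P_{0,m-2}(rxy,y)&\mapsto K_m, & P_{1,m-3}(rxy,y)&\mapsto -K_m.
\end{align*}
The factor $2$ counts the two $y$-hairs. The remaining cases follow from \eqref{sym}. The first sum in $Z$ therefore contributes $(-1+(m-2)-2(m-1))K_m=-(m+1)K_m$, and the second contributes no multiple of $K_m$. Thus
\[
\partial_1Z=-(m+1)K_m+c\,b\,Q(y)
\]
for some scalar $c$. Now $\rho Q(y)$ is a combination of the $P_{ij}(y,y)$ with $i+j=m-2$, so it is zero. Hence $\rho Z\in\sR$ satisfies $\partial_1\rho Z=(m+1)\rho K_m$.

\emph{Contracting the polygon.} The polygons in the first sum have even length $m+1$ and contribute nothing. The others have length $m$. Contracting one creates a second red vertex with a symbol on each of its $m$ flags. The resulting graph has $m-1$ edges between the red vertices, and one black vertex with two hairs to vertex $1$ and one to vertex $2$. There are three symbols at vertex $1$. Since $w^2=0$, exactly one lies on an edge to vertex $2$, and the other two lie on the hairs. The result is a multiple of $wSa^{m-2}$. So $\partial\rho Z$ is the sum of $(m+1)\rho K_m$ and such a multiple.
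\end{proof}

\begin{lemma}\label{two}
For odd $m\geq5$ we have $wSa^{m-2}\in\partial\sR$.
\end{lemma}
\begin{proof}
Besides $S$, consider the trivalent vertices $S'=y_1y_2y_2$ and $U=x_1y_2y_2$, and the combination of two-vertex trees
\[
H=r\,(y_1y_2)(y_1y_2)-r\,(y_1y_1)(y_2y_2).
\]
We have $\rho_1U=-S'$ and $\rho_2U=0$, while $S$, $S'$, $H$ and $w$ are killed by both $\rho_i$. Contracting edges as in Lemma \ref{trees} gives
\begin{align*}
\partial_1U&=a^2-2ab_2,\\
\partial_1S&=2w\,(b_1-a'),\\
\partial_1H&\equiv-2(a-b_2)S+2(b_1-a')S'\pmod w.
\end{align*}
In the last line the contractions of the two edges $r$ cancel.

Let $M=a^ib_2^{\,j}$ with $i+j=m-3$. Then $\rho_2M=0$ and $\rho_1M=w\,\partial M/\partial a$. The element
\[
\Phi=wHM-\rho_1(SUM)
\]
is killed by both $\rho_i$. It has $3$ symbols at vertex $1$ and $m$ at vertex $2$, so it lies in $\sR$. The formulas above give
\begin{align*}
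\partial(wHM)&=2w\big((a-b_2)S-(b_1-a')S'\big)M,\\
-\partial\rho_1(SUM)&=2w(b_1-a')S'M+wS\,\frac{\partial}{\partial a}\big((a^2-2ab_2)M\big).
\end{align*}
Adding, we obtain
\[
\partial\Phi=wS\big((4+i)\,a^{i+1}b_2^{\,j}-(4+2i)\,a^{i}b_2^{\,j+1}\big).
\]
Letting $i$ descend from $m-3$ to $0$, we see that $wSa^{m-2}$ is congruent modulo $\partial\sR$ to a multiple of $wSb_2^{m-2}$.

Let $K$ be the tree $K_1$ attached to vertex $2$. Then $\partial_1(\varepsilon_2K)=\varepsilon_2b_2^2$, so $\partial_1\rho_2(\varepsilon_2K)=2b_2^3$. Also $wS$ is a cycle, because $w^2=0$. Since $m\geq5$, the element $\rho_2(\varepsilon_2K)\,wS\,b_2^{m-5}$ is defined. It lies in $\sR$ and has boundary $2wSb_2^{m-2}$.
\end{proof}

Combining Lemmas \ref{easy}, \ref{polygon} and \ref{two} with $m=N-2$ gives the following.

\begin{proposition}\label{lift}
For odd $N\geq7$ there is $\xi\in\sR$ such that $\omega_N-\xi$ is a cycle in $\sC$.
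\end{proposition}

\section{Brackets of detected classes.}\label{brackets}

We now work in $\sP$, which we identify with the span of the same graphs as $\sC$, labeled by the dual spaces. Let $t_f$ be the basis dual to $\theta_f$. A red label is then an element of an even exterior power of the span of the differences $t_f-t_{f'}$. The differential is the sum of all expansions, with new edges placed first. It splits a black vertex in two, splits a black vertex off a red one, or expands a red vertex to a polygon. In the second case, $t_f$ is replaced by the symbol of the new red flag for every flag $f$ that was split off. Terms with a black loop are zero.

A red label still makes sense when further flags are added to its vertex. The resulting label pairs to zero with any polygon having a vertex that carries only added flags. So adding flags at all vertices in all ways commutes with polygon expansion.

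\subsection{Insertion}
Define $\sP^\circ$ like $\sP$, using graphs with one additional \emph{white} vertex of valence at least $1$ and without loops. Its differential has additional terms, which split off from the white vertex a black vertex carrying any two or more of its flags, possibly all of them.

For $\kappa\in\sP^\circ$ and $\zeta\in\sP$, define $\kappa\circ\zeta\in\sP$ by deleting the white vertex and attaching its flags to the vertices of $\zeta$ in all ways. The edges of $\kappa$ come first. Let $\zeta^{\ell}\in\sP^\circ$ be the sum of the ways to join a univalent white vertex to $\zeta$, with the new edge first. For $\gamma\in\GC$ let $\gamma^{\circ}\in\sP^\circ$ be the sum of the ways to color one vertex white. The Lie bracket of $\GC$ is
\[
[\sigma,\gamma]=\sigma^\circ\circ\gamma-(-1)^{|\sigma||\gamma|}\gamma^\circ\circ\sigma .
\]
We also have $\zeta^\ell\circ\zeta'=(-1)^{|\zeta||\zeta'|}(\zeta')^\ell\circ\zeta$, since both sides join $\zeta$ to $\zeta'$ by an edge.

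\begin{lemma}\label{leibniz}
For $\kappa\in\sP^\circ$, $\zeta\in\sP$ and $\gamma\in\GC$,
\[
d(\kappa\circ\zeta)=d\kappa\circ\zeta+(-1)^{|\kappa|}\kappa\circ d\zeta,\qquad
d(\zeta^\ell)=-(d\zeta)^\ell,\qquad d(\gamma^\circ)=(d\gamma)^\circ+\gamma^\ell .
\]
\end{lemma}
\begin{proof}
In the first formula, the expansions of non-white vertices of $\kappa$ agree on the two sides. So do the polygon expansions in $\zeta$, by the remark above. Now consider a splitting of a vertex of $\zeta$ in $\kappa\circ\zeta$, and call the flags of $\zeta$ old.

The splittings in which each resulting black vertex has at least two old flags give the remaining terms of $(-1)^{|\kappa|}\kappa\circ d\zeta$. If a resulting black vertex has no old flags, we obtain the terms of $d\kappa\circ\zeta$ that split the white vertex. If it has exactly one, it subdivides an edge of $\zeta$. The same labeled graph then arises from the other flag of that edge, with the two halves of the edge in the opposite order. These terms cancel.

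The second formula is the same argument with a single added flag. For the third, consider a splitting of the white vertex. If it keeps at least two old flags, the term belongs to $(d\gamma)^\circ$. If it keeps one, the term cancels as before. If it keeps none, the term belongs to $\gamma^\ell$.
\end{proof}

\begin{proposition}\label{bracket}
Let $\sigma,\gamma\in\GC$ be cocycles, and suppose $\sigma=d\eta$ with $\eta\in\sP$. Then $z=\sigma^\circ+\eta^\ell$ is a cocycle in $\sP^\circ$, and $[\sigma,\gamma]$ is cohomologous to $z\circ\gamma$ in $\sP$.
\end{proposition}
\begin{proof}
By Lemma \ref{leibniz}, $dz=\sigma^\ell-\sigma^\ell=0$ and $d(\gamma^\circ\circ\eta)=\gamma^\ell\circ\eta+(-1)^{|\gamma|}\gamma^\circ\circ\sigma$. Since $|\sigma|=|\eta|+1$, it follows that
\[
z\circ\gamma-(-1)^{|\eta||\gamma|}d(\gamma^\circ\circ\eta)=[\sigma,\gamma].\qedhere
\]
\end{proof}

\subsection{Brackets with $\sigma_3$}
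We normalize $\sigma_3=d\eta_3$, with $\eta_3$ as in Proposition \ref{small}.

\begin{lemma}\label{exact}
The cocycle $z_3=\sigma_3^\circ+\eta_3^\ell$ is exact in $\sP^\circ$.
\end{lemma}
\begin{proof}
Let $\mathsf{K}_1\subset\sP^\circ$ be spanned by the graphs whose white vertex is univalent with a black neighbor. Let $\mathsf{K}_2$ be spanned by those whose white vertex has valence at least $2$. Then $\mathsf{K}_1$ and $\mathsf{K}=\mathsf{K}_1\oplus\mathsf{K}_2$ are subcomplexes. The component $\mathsf{K}_2\to\mathsf{K}_1$ of $d$ splits off all flags of the white vertex, and this is an isomorphism. So $\mathsf{K}$ is acyclic, and it suffices to show that $z_3$ is exact in $\sP^\circ/\mathsf{K}$.

In this quotient the white vertex is univalent and attached to a flag $\ast$ at a red vertex. The graph $\eta_3$ is a trivalent black vertex joined to a red vertex by three hairs. Call their red flags $0,1,2$. Up to a non-zero scalar, the image of $z_3$ is this graph with the flag $\ast$ added and with the alternating label $\alpha=(t_1-t_0)(t_2-t_0)$.

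Let $q$ consist of a red vertex with the flag $\ast$ and two loops $\{f_1,f_1'\}$, $\{f_2,f_2'\}$, labeled by
\[
(t_{f_1}+t_{f_1'}-2t_\ast)(t_{f_2}+t_{f_2'}-2t_\ast).
\]
A term of $dq$ survives in the quotient only if it splits off exactly one flag from each loop and does not split off $\ast$. There are four such terms, and they are equal. Each has the same underlying graph as the image of $z_3$. Writing $\bar t_i=t_i-t_\ast$, its label is
\[
(\bar t_1+\bar t_0)(\bar t_2+\bar t_0)=\bar t_1\bar t_2-\bar t_0\bar t_1-\bar t_2\bar t_0 .
\]
The three hairs are parallel, so only the alternating part of this label counts. We have $\alpha=\bar t_0\bar t_1+\bar t_1\bar t_2+\bar t_2\bar t_0$, and each of these three monomials has alternating part $\alpha/3$. So the label of each term is equivalent to $-\alpha/3$. Thus $dq$ is a non-zero multiple of the image of $z_3$.
\end{proof}

\section{Proof of the main results.}\label{proofs}

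We use two known results. First, $\ff\cong\mathfrak{grt}_1$ as Lie algebras, with genus corresponding to weight, and $\omega_{2j+1}$ pairs non-trivially with $\ff_{2j+1}$ \cite[Theorem 1.1 and Proposition 9.1]{WTw}. Second, $\mathfrak{grt}_1$ is free on one generator $\sigma_{2j+1}$ of each odd weight at least $3$. This is the Deligne--Drinfeld conjecture, whose injectivity half is due to Brown \cite{Brown} and whose proof was completed in \cite{OpenAI}; see \cite{WDD} for an exposition.

\subsection{A dimension count}
The generators of $\ff$ have generating series $G(z)=z^3/(1-z^2)$. Let $\tau=0.7548\ldots$ be the positive solution of $G(\tau)=1$. The other solutions lie outside the unit disc, so Witt's formula gives $\dim\ff_g\sim\tau^{-g}/g$.

\begin{lemma}\label{count}
Let $\fs\subset\ff$ be the Lie subalgebra generated by $\sigma_3$, $\sigma_5$ and $[\sigma_3,\ff]$. The series $V(z)=\sum_g\dim(\ff_g/\fs_g)z^g$ has radius of convergence greater than $\tau$.
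\end{lemma}
\begin{proof}
Choose a graded complement $W$ to $\fs$ in $\ff$. We first show that
\begin{equation}\label{gens}
\Q\sigma_3\oplus\Q\sigma_5\oplus[\sigma_3,W]\longrightarrow\fs/[\fs,\fs]
\end{equation}
is an isomorphism. It is onto because $[\sigma_3,\fs]\subset[\fs,\fs]$. For injectivity we use Fox derivatives. Each $u\in\ff$ is uniquely a sum $\sum_i\sigma_i\,D_iu$ in the free associative algebra $\mathcal{U}=U(\ff)$, and
\[
D_i[u,v]=(D_iu)v-(D_iv)u .
\]
So $(D_3,D_5)$ induces a map $\fs/[\fs,\fs]\to(\mathcal{U}/\mathcal{U}\fs)^2$. It sends $\sigma_3$ to $(1,0)$, $\sigma_5$ to $(0,1)$, and $[\sigma_3,v]$ to $(v,0)$. By the Poincar\'e--Birkhoff--Witt theorem, $\Q\oplus W$ injects into $\mathcal{U}/\mathcal{U}\fs$. This proves that \eqref{gens} is an isomorphism, and that $[\sigma_3,W]\cong W$.

A subalgebra of a free Lie algebra is free. So $U(\fs)$ has Hilbert series $1/(1-z^3-z^5-z^3V)$. Also $\mathcal{U}\cong\mathrm{Sym}(W)\otimes U(\fs)$ as graded vector spaces. Putting $R(z)=\sum_{k\geq2}V(z^k)/k$, we obtain
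\begin{equation}\label{fe}
e^{V(z)+R(z)}\,(1-G(z))=1-z^3-z^5-z^3V(z).
\end{equation}
The series $V$ converges for $|z|<\tau$, so $R$ is analytic for $|z|<\sqrt{\tau}$. For $0<z<\tau$ the left side of \eqref{fe} is positive, so $V(z)\leq z^{-3}$. Hence $V(\tau)$ is finite, and is the limit of $V(z)$ as $z$ increases to $\tau$.

Regard \eqref{fe} as an analytic equation in $z$ and $V$. Since $G(\tau)=1$, the derivative in $V$ of the difference of its two sides equals $\tau^3\neq0$ at $(\tau,V(\tau))$. By the implicit function theorem, $V$ continues analytically to a neighborhood of $\tau$. Its coefficients are non-negative, so by Pringsheim's theorem its radius of convergence exceeds $\tau$.
\end{proof}

\subsection{Conclusion}
By Lemma \ref{reduce}, $\sD$ is the kernel of $H^\ast(\GC)\to H^\ast(\sP)$.

\medskip
\noindent{\bf Proof of Theorem \ref{thmB}.}
For $j\leq2$, Proposition \ref{small} gives a detected class which pairs non-trivially with $\omega_{2j+1}$. Now let $j\geq3$, and let $\sigma=d\eta\in\GC$ with $\eta\in\sP$. Take $\xi$ as in Proposition \ref{lift}. Since $\sigma$ vanishes on $\sR$,
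\[
\langle\omega_{2j+1},\sigma\rangle=\langle\omega_{2j+1}-\xi,d\eta\rangle=\langle\partial(\omega_{2j+1}-\xi),\eta\rangle=0 .
\]
So every detected class pairs to zero with $\omega_{2j+1}$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmA}.}
The spaces $\ff_3$ and $\ff_5$ are one-dimensional, so $\sigma_3,\sigma_5\in\sD$ by Proposition \ref{small}. Let $\sigma$ be a detected cocycle and $\gamma$ any cocycle of $\GC$. By Proposition \ref{bracket}, $[\sigma,\gamma]$ is cohomologous in $\sP$ to $z\circ\gamma$, where $z$ is a cocycle. By Lemma \ref{leibniz}, this is exact if either $\gamma$ or $z$ is exact. The first case shows that $\sD$ is a Lie subalgebra. The second, with Lemma \ref{exact}, shows that $[\sigma_3,\gamma]\in\sD$.

It follows that $\fs\subset\sD$. By Lemma \ref{count}, $\dim(\ff_g/\fs_g)=O(\mu^{-g})$ for some $\mu>\tau$. Since $\dim\ff_g\sim\tau^{-g}/g$, the estimate holds for any $\lambda$ with $\tau/\mu<\lambda<1$. \qed

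\medskip
\noindent{\bf Proof of Corollary \ref{corC}.}
The five listed classes are detected by Theorem \ref{thmA}. Together with $\sigma_7$, $\sigma_9$ and $\sigma_{11}$ they form a basis of $\ff$ in genus at most $11$. In each of the genera $7$, $9$ and $11$ the wheel is a non-zero functional on $\ff_g$, and it vanishes on $\sD$ by Theorem \ref{thmB}. So there are no further detected classes. \qed

\end{document}
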